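\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newcommand{\dbar}{\bar\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
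\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\ep}{\varepsilon}

\title[Uniform estimates on pullback bundles]{Uniform estimates for hermitian Yang--Mills connections on pullback bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare Hermite--Einstein metrics on the total space of a holomorphic submersion, in an adiabatic class with parameter $k$, with Hermite--Einstein metrics for an explicit balanced metric on the base. For large $k$, a pullback bundle carries such a metric exactly when the original bundle does, and the two agree up to a factor $1+O(k^{-1})$ at every point. The threshold on $k$ and the error depend on the bundle only through its rank and Chern classes. Nothing is assumed about Jordan--H\"older filtrations, the estimate persists where curvature concentrates, and its rate is optimal. We also show that Hermite--Einstein metrics degenerate at most polynomially as the polarisation approaches a wall.
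\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
The Hitchin--Kobayashi correspondence \cite{Don,UY,LY} attaches an Hermite--Einstein metric, and with it an hermitian Yang--Mills (HYM) connection, to every polystable holomorphic vector bundle. It does not say how this metric responds to a change of the underlying geometry. Two phenomena make that question delicate. Close to a strictly semistable bundle, the linearised equation has arbitrarily small eigenvalues. In addition, curvature can concentrate at arbitrarily small scales. We show that neither affects the comparison between a bundle and its pullback in an adiabatic class.

Let $\pi:X\to B$ be a holomorphic submersion of compact connected complex manifolds, with connected fibres of dimension $m$. Put $n=\dim B$ and $N=n+m$. We assume $n\geq2$, since over a curve HYM connections are projectively flat. Fix a K\"ahler form $\om_B$ on $B$ and a closed real $(1,1)$-form $\om_X$ on $X$ which is positive on the fibres. Then
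$$
\om_k=\om_X+k\,\pi^*\om_B
$$
is K\"ahler for large real $k$. For a subsheaf $\cF$ of a bundle $E\to B$, write $\mu_\infty(\cF)<\mu_\infty(E)$ if $\pi^*\cF$ has smaller $\om_k$-slope than $\pi^*E$ for all large $k$.

Sektnan and Tipler \cite[Theorem 1.4]{ST} consider a semistable bundle $E$ for which
\begin{enumerate}
\item[$(H1)$] there is only one Jordan--H\"older filtration $(\cF_i)$,
\item[$(H2)$] no two of its stable quotients are isomorphic,
\item[$(H3)$] the graded object $\Gr(E)$ is locally free.
\end{enumerate}
Assuming $\mu_\infty(\cF_i)<\mu_\infty(E)$ for the proper terms of the filtration, they construct HYM connections on $\pi^*E$ for $k$ beyond a threshold depending on $E$. They also prove convergence to the pullback of the HYM connection of $\Gr(E)$. They raise the problem of removing $(H1)$--$(H3)$, and observe that applications to moduli spaces would need estimates which are uniform in $E$.

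We obtain such estimates by changing the object of comparison. In place of the limit connection, we use the solution on $B$ for the form
\begin{equation}
\label{eq:Omegak}
\Om_k=\frac{1}{k^{n-1}V}\,\pi_*\Big(\frac{\om_k^{N-1}}{(N-1)!}\Big)=\frac{\om_B^{n-1}}{(n-1)!}+O(k^{-1}),\qquad V=\int_{\pi^{-1}(b)}\frac{\om_X^m}{m!}.
\end{equation}
This form is closed and polynomial in $k^{-1}$, and for large $k$ it defines a balanced metric. Let $\cB(r,D)$ be the class of all holomorphic vector bundles $E\to B$ of rank $r$ with
$$
|c_1(E)|\leq D,\qquad c_2(E)\cdot[\om_B]^{n-2}\leq D,
$$
for a fixed norm on $H^2(B,\R)$. If $H$ is an hermitian metric on $E$, we write $F_H^\circ$ for the trace-free part of its curvature and $\B(b,t)$ for a geodesic ball, and define the \emph{curvature scale}
$$
\rho_H(b)=\sup\big\{t\in(0,1]\,:\,|F_H^\circ|\leq t^{-2}\text{ on }\B(b,t)\big\}.
$$

\begin{theorem}
\label{thm:main}
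There are constants $k_0$ and $C$, depending only on $\pi,\om_X,\om_B,r$ and $D$, such that the following holds for all $k\geq k_0$ and all $E\in\cB(r,D)$. The bundle $\pi^*E$ admits an Hermite--Einstein metric for $\om_k$ if and only if $E$ is $\Om_k$-polystable. In that case, if $H_k$ is an Hermite--Einstein metric on $E$ for $\Om_k$, there is an Hermite--Einstein metric $h_k=(\pi^*H_k)e^{s_k}$ for $\om_k$ with
\begin{equation}
\label{eq:main}
\sup_X|s_k|\leq Ck^{-1}.
\end{equation}
Moreover, for $j\geq1$, $t>0$ and a fixed Riemannian metric $g_X$ on $X$,
\begin{align}
\label{eq:mainscaled}
|\nabla^js_k|_{\om_k}&\leq C_j\,k^{-1}\min\big(1,\sqrt k\,\rho_{H_k}\circ\pi\big)^{-j}&&\text{on }X,\\
\label{eq:mainfixed}
|\nabla^js_k|_{g_X}&\leq C_{j,t}\,k^{-1}&&\text{on }\pi^{-1}\{\rho_{H_k}\geq t\},
\end{align}
where $\nabla$ is induced by $\pi^*H_k$ and the constants are independent of $E$ and $k$.
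\end{theorem}

The bundle may vary with $k$, and no lower bound on $\rho_{H_k}$ is required. Thus \eqref{eq:mainscaled} says that the HYM connection on $X$ follows the one on $B$ through all of its bubbles. The rate cannot be improved, even for a single bundle.

\begin{proposition}
\label{prop:sharp}
There are a $\PP^1$-bundle $X$ over $B=\PP^1\times\PP^1$, forms $\om_X,\om_B$, and a rank two bundle $E$ which is $\Om_k$-stable for large $k$, such that $\liminf_{k\to\infty}k\sup_X|s_k|>0$ for every normalisation of $h_k$ and $H_k$.
\end{proposition}

Theorem \ref{thm:main} transfers the study of $h_k$ to the base, where the same method controls the dependence on the balanced metric. Let $\cU$ be a convex set of closed real $(n-1,n-1)$-forms on $B$ which is bounded in $C^\infty$ and lies in a sufficiently small $C^0$-neighbourhood of $\om_B^{n-1}/(n-1)!$.

\begin{theorem}
\label{thm:base}
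There are a finite set $\cW\subset H^2(B,\Z)$ and a constant $C$, depending only on $\om_B,\cU,r$ and $D$, with the following property. Let $\Om,\Om'\in\cU$ be such that $\xi\cdot[\Om]$ and $\xi\cdot[\Om']$ have the same sign (positive, negative or zero) for each $\xi\in\cW$. Then every $\Om$-stable $E\in\cB(r,D)$ is $\Om'$-stable, and its two Hermite--Einstein metrics $H$ and $H'=He^s$ can be normalised so that
$$
\sup_B|s|\leq C\Big(\|\Om'-\Om\|_{C^1}+\sum_{\xi\in\cW,\ \xi\cdot[\Om]\neq0}\Big|\log\frac{\xi\cdot[\Om']}{\xi\cdot[\Om]}\Big|\Big).
$$
\end{theorem}

For cohomologous forms the sum vanishes, so the Hermite--Einstein metric is Lipschitz in the form, uniformly over the moduli space. For a fixed bundle, we obtain the theorem of Sektnan and Tipler without $(H1)$--$(H3)$, together with a bound on the speed of degeneration.

\begin{corollary}
\label{cor:fixed}
Let $E$ be an $\om_B$-semistable bundle. Suppose that $\mu_\infty(\cF)<\mu_\infty(E)$ for every non-zero subsheaf $\cF\subset E$ of smaller rank and equal $\om_B$-slope. Then there is $k_1$ such that $\pi^*E$ has an Hermite--Einstein metric $h_k$ for $\om_k$ when $k\geq k_1$, and the following hold.
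\begin{enumerate}
\item[(i)] For a suitable normalisation, $k^{-C}h_{k_1}\leq h_k\leq k^Ch_{k_1}$. Also $\sup_X|F_{h_k}|\leq k^C$.
\item[(ii)] If $\Gr(E)$ is locally free, the Chern connections converge modulo gauge to the pullback of the HYM connection of $\Gr(E)$, at rate $O(k^{-1/2})$ in every $C^j(g_X)$.
\item[(iii)] In general, let $Z$ be the set where $\Gr(E)$ is not locally free. Along a sequence $k\to\infty$, the Chern connections converge modulo gauge in $C^\infty_{loc}(X\setminus\pi^{-1}Z)$ to the pullback of an HYM connection on $\Gr(E)^{**}|_{B\setminus Z}$.
\end{enumerate}
\end{corollary}

Uniformity in $E$ has a consequence for moduli spaces: after rescaling, pullback is almost an isometric immersion for the Weil--Petersson metrics, even near their ends.

\begin{corollary}
\label{cor:WP}
For $k\geq k_0$, every $\Om_k$-stable $E\in\cB(r,D)$ and every $a\in H^1(B,\End E)$, the Weil--Petersson norms satisfy
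$$
e^{-C/k}\,\|a\|^2_{\Om_k}\leq\frac{\|\pi^*a\|^2_{\om_k}}{k^{n-1}V}\leq e^{C/k}\,\|a\|^2_{\Om_k},
$$
with $C$ independent of $E$, $a$ and $k$.
\end{corollary}

Much of the work following \cite{ST} concerns the case $X=B$. There, $(H1)$ was removed by Clarke and Tipler \cite{CT}, and $(H2)$ by Delloque \cite{Del}. Klemyatin \cite{Kle} recently identified the Uhlenbeck limit without $(H3)$. Parts (ii) and (iii) of Corollary \ref{cor:fixed} come from combining the last two results with Theorems \ref{thm:main} and \ref{thm:base}. For fibrations, Napame and Tipler \cite{NT} study stability of pullbacks of toric sheaves, and Lam \cite{Lam} constructs adiabatic Hermite--Einstein metrics from families of bundles. These works treat one bundle or sheaf at a time. We know of no earlier estimate like \eqref{eq:main} or Theorem \ref{thm:base} that is uniform both near semistable bundles and in the presence of bubbling. The use of $(n-1,n-1)$-classes to make walls linear goes back to Greb and Toma \cite{GT}.

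The proof in \cite{ST}, following Fine \cite{Fine}, builds approximate solutions and estimates the inverse of the linearisation. That inverse has no uniform bound here, so we prove an a priori estimate. If the logarithm $s$ of the ratio of two solutions is too large, its spectrum has a gap. As in the arguments of Uhlenbeck--Yau \cite{UY} and Simpson \cite{Sim}, the corresponding spectral projection is almost holomorphic. Passing to a limit would give no contradiction, because the limit bundle may split. We therefore show that the error in the equation is \emph{quadratic} in the failure of the projection to be parallel, which forces it to be exactly parallel. The difficulty is that the gap can close inside bubbles. We overcome this by using that bubbles have real codimension four, so that three-dimensional simplices can avoid them.

\begin{remark}
We do not compute the constants, and we do not determine the exact powers of $k$ at which $h_k$ degenerates in Corollary \ref{cor:fixed}.
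\end{remark}

\subsection*{Outline:} Section \ref{sec:setup} collects the facts we need on balanced metrics, curvature scales and submersions. Section \ref{sec:compare} contains the local analysis common to both theorems. Theorem \ref{thm:main} is proved in Section \ref{sec:pullback} and Theorem \ref{thm:base} in Section \ref{sec:base}. The corollaries and the example are in Section \ref{sec:applications}.

\section{Balanced metrics, curvature scales, and holomorphic submersions}
\label{sec:setup}
Throughout, $c$ and $C$ denote positive constants which may change from line to line. Until Section \ref{sec:applications}, they depend neither on $k$ nor on the choice of $E\in\cB(r,D)$.

\subsection{The Hermite--Einstein equation for balanced metrics}
\label{sec:balanced}
On a compact complex $N$-fold, a \emph{balanced form} is a closed, strictly positive $(N-1,N-1)$-form $\Xi$. It equals $\om^{N-1}/(N-1)!$ for a unique hermitian form $\om$ \cite{Mic}. A metric $H$ on a holomorphic bundle is Hermite--Einstein for $\Xi$ if $i\Lambda_\om F_H$ is a constant multiple of the identity. Slopes are defined by $c_1(\cF)\cdot[\Xi]/\operatorname{rank}\cF$. Such a metric exists if and only if the bundle is polystable. The bundle is then an orthogonal sum of stable bundles, each of which is simple and has a unique Hermite--Einstein metric up to scale \cite{LY,LT}.

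We mostly work with the trace-free equation
\begin{equation}
\label{eq:tracefree}
F_H^\circ\wedge\Xi=0.
\end{equation}
A solution becomes Hermite--Einstein after a conformal change, found from a scalar Poisson equation. We write $He^s$ for the metric $H(e^s\cdot,\cdot)$, where $s$ is $H$-hermitian, and $|s|$ for the operator norm. Then
\begin{equation}
\label{eq:change}
F_{He^s}=F_H+\dbar(e^{-s}\partial_He^s).
\end{equation}

The neighbourhood containing $\cU$ is chosen so that all $\Om\in\cU$ are uniformly positive, and so that $F\wedge\Om=0$ implies $|\Lambda_{\om_B}F|\leq\frac12|F|$ for $(1,1)$-forms $F$. If $H$ is Hermite--Einstein for $\Om\in\cU$ on $E\in\cB(r,D)$, then $\tr F_H$ is bounded in every $C^j$. Indeed, $i\tr F_H$ differs from the harmonic representative of $2\pi c_1(E)$ by $i\partial\dbar f$, where $f$ solves a scalar elliptic equation with bounded data.

\subsection{The curvature scale}
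The next lemma is the only information on bubbling that we use.

\begin{lemma}
\label{lem:scale}
Let $E\in\cB(r,D)$, $\Om\in\cU$ and $F_H^\circ\wedge\Om=0$. Then $\rho_H$ is $1$-Lipschitz, $|\nabla^jF_H^\circ|\leq C_j\rho_H^{-2-j}$, and for all $b\in B$ and $t,R>0$,
\begin{align}
\label{eq:morrey}
\int_{\B(b,R)}|F_H^\circ|^2&\leq CR^{2n-4},\\
\label{eq:sparseB}
\Vol\big(\{\rho_H\leq t\}\cap\B(b,R)\big)&\leq Ct^4R^{2n-4}.
\end{align}
\end{lemma}

\begin{proof}
The Lipschitz bound is immediate from the definition. By Chern--Weil theory, $\int_B(|F_H^\circ|^2-|\Lambda_{\om_B}F_H^\circ|^2)$ is a fixed positive multiple of $(2rc_2(E)-(r-1)c_1(E)^2)\cdot[\om_B]^{n-2}$. Hence $\|F_H^\circ\|_{L^2}\leq C$.

If $\om$ is the hermitian form of $\Om$, the curvature of $\End E$ satisfies $*F=-F\wedge\om^{n-2}/(n-2)!$. For such connections, Chen and Wentworth \cite[Section 2]{CW} extend the monotonicity and $\ep$-regularity theorems of Yang--Mills theory. Namely, for $\om$-balls of small radius, and with $f(R)=R^{4-2n}\int_{\B(b,R)}|F|^2$, the function $e^{CR}f(R)$ is non-decreasing, and $f(R)\leq\ep_0$ implies $\sup_{\B(b,R/4)}R^4|F|^2\leq Cf(R)$. The constants depend only on bounds for the geometry of $\om$.

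Monotonicity gives \eqref{eq:morrey}. By $\ep$-regularity, if $t$ is small and $\rho_H(x)\leq t$, then $\B(x,Ct)$ carries energy at least $ct^{2n-4}$. For $t\leq R$, Vitali's lemma and \eqref{eq:morrey} then cover the set in \eqref{eq:sparseB} by $C(R/t)^{2n-4}$ balls of radius $Ct$. For $t\geq\min(c,R)$, the estimate \eqref{eq:sparseB} is trivial. The derivative bounds are the interior estimates in Coulomb gauge on $\B(b,c\rho_H(b))$.
\end{proof}

\subsection{Adiabatic metrics}
\label{sec:adiabatic}
If $m=0$, Theorem \ref{thm:main} holds with $s_k=0$, so suppose $m\geq1$. Split $TX=\cV\oplus\cH$, where $\cV=\ker d\pi$ and $\cH$ is its $\om_X$-orthogonal complement, and write $\om_X=\om_\cV+\om_\cH$. If $(z,y)$ are holomorphic coordinates with $\pi(z,y)=z$, then in the coordinates $(\sqrt k\,z,y)$ the form $\om_k$ is uniformly positive and bounded in every $C^j$. Thus $(X,\om_k)$ has bounded geometry, uniformly in $k$.

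Define closed forms
$$
\Xi_k=k^{n-1}\pi^*\Om_k\wedge\frac{\om_X^m}{m!}+k^n\frac{\pi^*\om_B^n}{n!}\wedge\frac{\om_X^{m-1}}{(m-1)!},\qquad \Theta_k=\frac{\om_k^{N-1}}{(N-1)!}-\Xi_k.
$$
If $F_H^\circ\wedge\Om_k=0$, then $\pi^*H$ solves \eqref{eq:tracefree} exactly for $\Xi_k$. The following lemma shows in particular that $\Xi_k$ is balanced for large $k$.

\begin{lemma}
\label{lem:Theta}
We have $\pi_*\Theta_k=0$ and $\|\Theta_k\|_{C^j(\om_k)}\leq C_jk^{-1}$. There is a $(2N-3)$-form $\eta_k$ with $|\eta_k|_{\om_k}+|d\eta_k|_{\om_k}\leq Ck^{-1}$ such that $\beta\wedge\Theta_k=\beta\wedge d\eta_k$ for every section $\beta$ of $\pi^*\Lambda^2T^*B$.
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:Omegak}. Expanding $\om_k=\om_\cV+(k\pi^*\om_B+\om_\cH)$ gives $\Theta_k=k^{n-2}\theta+k^{n-1}\theta'$, where $\theta$ and $\theta'$ are polynomial in $k^{-1}$ and have horizontal degrees $2n-2$ and $2n$. Each horizontal degree contributes a factor $k^{-1/2}$ in the rescaled coordinates, which gives the $C^j$ bounds.

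Using a partition of unity on $B$, write $\theta=\sum_a\pi^*e_a\wedge\theta_a$. Here the $e_a$ are finitely many fixed $(2n-2)$-forms, and the $\theta_a$ are vertical $2m$-forms with zero fibre integrals. Since the fibres are connected, fibrewise Hodge theory gives vertical forms $\eta_a$, bounded in $C^\infty(g_X)$, with $d\eta_a=\theta_a$ on each fibre. Put $\eta_k=k^{n-2}\sum_a\pi^*e_a\wedge\eta_a$. The bounds follow as before. All components of $d\eta_k-\Theta_k$ have horizontal degree at least $2n-1$, so its product with $\beta$ vanishes.
\end{proof}

We also need a linear estimate in the Sobolev spaces $L^2_j$ of the fixed metric $g_X$. For functions on $X$, put $\Delta_k=k\Lambda_{\om_k}i\partial\dbar$ and $\cD_kf=(df|_\cH,\sqrt k\,df|_\cV)$.

\begin{lemma}
\label{lem:linear}
For open sets $W'\Subset W\subset B$ and $j\geq1$, there is $C$ independent of $k$ such that
$$
\|\cD_kf\|_{L^2_j(\pi^{-1}W')}\leq C\big(\|\Delta_kf\|_{L^2_{j-1}(\pi^{-1}W)}+\|\cD_kf\|_{L^2_{j-1}(\pi^{-1}W)}\big).
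$$
\end{lemma}

\begin{proof}
With respect to the volume form of $g_X$ we have
$$
\int\langle a\,\cD_kf,\cD_k\psi\rangle=-\int J\psi\,\Delta_kf,
$$
where $a$ and $J$ are uniformly positive and bounded in $C^\infty$. A vector field $Y$ which projects to $B$ satisfies $[Y,\cV]\subset\cV$. So the commutator of $\cD_k$ with differentiation along $Y$ is $\cD_k$ followed by a tensor bounded in $C^\infty$. Finitely many such fields span $TX$.

For such fields let $f'=Y_j\cdots Y_1f$, and let $\zeta$ be the pullback of a cut-off function supported in $W$ and equal to $1$ on $W'$. Note that $|\cD_k\zeta|\leq C$. Take $\psi=Y_1\cdots Y_j(\zeta^2f')$, and integrate by parts $j$ times on the left and $j-1$ times on the right. If $Q$ is the bracket in the statement, this gives $\|\zeta\cD_kf'\|_{L^2}^2\leq CQ(\|\zeta\cD_kf'\|_{L^2}+Q)$, and the lemma follows.
\end{proof}

\section{Comparing two solutions}
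\label{sec:compare}

\subsection{The setting}
\label{sec:setting}
Let $M$ be a compact connected K\"ahler manifold of dimension $N\geq2$, with volume form $dV$. We assume bounded geometry: balls of a fixed radius lie in holomorphic charts in which the metric is uniformly positive and bounded in every $C^j$. Let $\Xi$ and $\Xi'=\Xi+\Theta$ be balanced forms with the same kind of bounds, and let $\delta\geq\|\Theta\|_{C^1}$.

Let $(E,H)$ be a simple hermitian holomorphic bundle of rank $r$ on $M$, such that $F^\circ=F^\circ_H$ satisfies $F^\circ\wedge\Xi=0$. We suppose given a $C$-Lipschitz function $\rho>0$ such that, with $\rho_1=\min(1,\rho)$,
\begin{equation}
\label{eq:rho}
|\nabla^jF^\circ|\leq C_j\rho^{-2}\rho_1^{-j},\qquad \Vol\big(\{\rho\leq t\}\cap\B(x,R)\big)\leq Ct^4R^{2N-4}
\end{equation}
for all $t>0$ and $R\leq1$. Constants in this section depend only on $r$, $N$ and these bounds. In particular they do not depend on the diameter of $M$.

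By Section \ref{sec:setup}, there are two examples. The first is $M=B$ with $\Xi,\Xi'\in\cU$ and $\rho=\rho_H$. The second is
\begin{equation}
\label{eq:example}
M=(X,\om_k),\qquad\Xi=\Xi_k,\qquad\Theta=t\Theta_k\ \ (0\leq t\leq1),\qquad\rho=\sqrt k\,\rho_{H_k}\circ\pi,
\end{equation}
with the bundle $(\pi^*E,\pi^*H_k)$. Here the volume bound follows from \eqref{eq:sparseB} by scaling and Fubini's theorem.

The radii used below are at most a small constant $R_0$, chosen so that all balls which occur lie in charts and in domains of normal coordinates. By \eqref{eq:rho},
\begin{equation}
\label{eq:integrability}
\int_{\B(x,R)}\rho_1^{-a}\leq CR^{2N-a}\qquad(0\leq a\leq3).
\end{equation}
We write $\av_U f$ for the average of $f$ over $U$, and set
$$
I_Rf(x)=\int_{\B(x,R)}\dist(x,y)^{2-2N}f(y)\,dV(y).
$$

\begin{lemma}
\label{lem:weak}
For bounded $f\geq0$ and $R\leq R_0$, we have $\int_{\{I_Rf\geq1\}}\rho^{-2}\leq C\int_Mf$. If $M=B$ and $\rho=\rho_H$, this also holds for $R=\infty$.
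\end{lemma}

\begin{proof}
We use the Fefferman--Phong inequality \cite{Fef,CF}: if $W\geq0$ on $\R^{2N}$ satisfies $\int_{\B(x,t)}W^{3/2}\leq Ct^{2N-3}$ for all balls, then $\int W\psi^2\leq C'\int|d\psi|^2$ for all $\psi$ in the homogeneous Sobolev space. By \eqref{eq:integrability}, it applies in a chart to $W=\rho^{-2}1_{\B(x,R_0)}$. Take
$$
\psi=\min\big(1,\;C|z|^{2-2N}*(f1_{\B(x,2R_0)})\big).
$$
Then $\psi=1$ on $\{I_Rf\geq1\}\cap\B(x,R_0)$, and integration by parts gives $\int|d\psi|^2\leq C\int_{\B(x,2R_0)}f$. Now sum over a cover with bounded overlap.

On $B$ we have $I_\infty f\leq I_{R_0}f+C\int f$. If $C\int f\leq\frac12$ the first part applies. Otherwise use $\int_B\rho^{-2}\leq C$.
\end{proof}

We study solutions of
\begin{equation}
\label{eq:problem}
h=He^s,\qquad\tr s=0,\qquad F_h^\circ\wedge\Xi'=0,
\end{equation}
and write $S=\sup_M|s|$. Unless indicated otherwise, norms and covariant derivatives are those of $H$.

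\begin{lemma}
\label{lem:derivatives}
There is $S_0\in(0,\frac14]$ such that $S\leq S_0$ implies
$$
|\nabla^js|\leq C_j\big(S+\|\Theta\|_{C^{j-1}}\big)\rho_1^{-j}\qquad(j\geq1).
$$
\end{lemma}

\begin{proof}
By \eqref{eq:change}, the section $q=e^s-\Id$ satisfies
\begin{equation}
\label{eq:q}
\big(\dbar\partial_Hq-\dbar q\wedge e^{-s}\partial_Hq\big)\wedge\Xi'=-e^sF^\circ\wedge\Theta.
\end{equation}
Rescale $\B(x,c\rho_1(x))$ to unit size. By \eqref{eq:rho}, the connection on $\End E$ is then bounded in $C^\infty$ in radial gauge. Let $Q=\max_M\rho_1|\nabla q|$. The interior gradient estimate on $\B(x,\theta\rho_1(x))$ gives
$$
Q\leq C\big(\theta^{-1}S+\theta Q^2+\|\Theta\|_{C^0}\big)\qquad(0<\theta\leq c).
$$
Either $Q\leq2CS/c$, or we may take $\theta=2CS/Q$. In the second case $Q\leq4C\|\Theta\|_{C^0}$, provided that $8C^2S_0\leq1$. This proves the case $j=1$. The others follow from the $L^p$ and Schauder estimates for \eqref{eq:q} on the rescaled ball.
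\end{proof}

\begin{lemma}
\label{lem:continuity}
Let $S_1<S_0$. Suppose that for each $t\in[0,1]$, every solution of \eqref{eq:problem} for $\Xi+t\Theta$ with $S\leq S_0$ has $S\leq S_1$. Then \eqref{eq:problem} has a solution for $\Xi+\Theta$ with $S\leq S_1$.
\end{lemma}

\begin{proof}
The set of $t$ for which there is a solution with $S\leq S_1$ contains $0$, and is closed by Lemma \ref{lem:derivatives}. At a solution $h$, the linearisation on trace-free $h$-hermitian endomorphisms is $\sigma\mapsto i\dbar\partial_h\sigma\wedge(\Xi+t\Theta)$. As $\Xi+t\Theta$ is closed, this elliptic operator is self-adjoint and its kernel consists of parallel sections. It is invertible because $E$ is simple. The implicit function theorem and the hypothesis show that the set is open.
\end{proof}

\subsection{A spectral gap}
For the rest of Section \ref{sec:compare}, we fix a solution of \eqref{eq:problem} with
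\begin{equation}
\label{eq:epsilon}
0<S\leq S_0,\qquad\ep:=\delta/S\leq1.
\end{equation}
Our eventual aim is to bound $\ep$ from below.

Let $\lambda_1\geq\dots\geq\lambda_r$ be the eigenvalues of $s$. Put $\sigma_p=\lambda_1+\dots+\lambda_p$, $M_p=\max_M\sigma_p$ and $\kappa=S/r^2$. Choose $p\in\{0,\dots,r\}$ maximising $M_p-\kappa p(r-p)$. Since $M_0=M_r=0$ and $\max(M_1,M_{r-1})=S$, we have $0<p<r$. Maximality gives $2M_p-M_{p-1}-M_{p+1}\geq2\kappa$. The function
$$
v=\frac{8}{\kappa}(M_p-\sigma_p)\geq0
$$
vanishes at some point $x_0$, and
$$
\lambda_p-\lambda_{p+1}=2\sigma_p-\sigma_{p-1}-\sigma_{p+1}\geq2\kappa-\kappa v/4.
$$
On $\{v<4\}$ the gap is therefore at least $\kappa$. There, $v$ and the spectral projection $P$ onto the $p$ largest eigenvalues are smooth, and Lemma \ref{lem:derivatives} gives
\begin{equation}
\label{eq:Pv}
|\nabla^jP|+|\nabla^jv|\leq C\rho_1^{-j}\qquad(j=1,2).
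\end{equation}
In particular, there is a small constant $\theta>0$ such that
\begin{equation}
\label{eq:thick}
v(z)\geq2\quad\Longrightarrow\quad v\geq1\text{ on }\B(z,\theta\rho_1(z)).
\end{equation}

Fix a smooth concave function $\phi$ with $\phi(t)=t$ for $t\leq2$ and $\phi$ constant for $t\geq3$. Define
$$
w=\phi(v),\quad\chi=\phi'(v),\quad u=\chi P,\quad\beta=\tr(u\,iF^\circ),\quad\cN=\rho^{-2}1_{\{v\geq1\}}.
$$
The first four are smooth on all of $M$. Note that $0\leq w\leq3$, and that $\beta$ is a real $(1,1)$-form with $\beta\wedge\Xi=0$ and $|\beta|\leq C\rho^{-2}$.

\begin{lemma}
\label{lem:identity}
There is a function $\cE$ with $c\,(\chi|\nabla P|^2+|\nabla u|^2)\leq\cE\leq C\rho_1^{-2}$ such that
\begin{equation}
\label{eq:identity}
-i\partial\dbar w\wedge\Xi'=\cE\,dV+\frac8\kappa\,\beta\wedge\Theta.
\end{equation}
\end{lemma}

\begin{proof}
On $\{v<4\}$, the splitting $E=\operatorname{im}P\oplus\ker P$ is orthogonal for both $H$ and $h$. Let $\gamma_+:\ker P\to\operatorname{im}P$ and $\gamma_-:\operatorname{im}P\to\ker P$ be the off-diagonal blocks of $\dbar_E$. Measure them by $|\gamma|^2dV=i\tr(\gamma^*\wedge\gamma)\wedge\Xi'$. Each of the two Chern connections projects to a connection on $\operatorname{im}P$. By the Gauss equation, the curvature $F'_H$ of the first satisfies
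$$
i\tr F'_H\wedge\Xi'=\tr(P\,iF_H)\wedge\Xi'+\big(|\gamma_-|_H^2-|\gamma_+|_H^2\big)dV,
$$
and likewise for $h$. The induced connections on $\det(\operatorname{im}P)$ differ by $\tr(Pe^{-s}\partial_He^s)=\partial\sigma_p$. Also $(F_H-F_h)\wedge\Xi'=F^\circ\wedge\Theta$. Subtracting, we get
$$
i\partial\dbar\sigma_p\wedge\Xi'=\tr(P\,iF^\circ)\wedge\Theta+Q\,dV,\qquad Q=|\gamma_+|_h^2-|\gamma_+|_H^2+|\gamma_-|_H^2-|\gamma_-|_h^2.
$$
Passing from $H$ to $h$ multiplies the squared entries of $\gamma_\pm$ by $e^{\pm(\lambda_a-\lambda_b)}$, where $a\leq p<b$. As $\kappa\leq\lambda_a-\lambda_b\leq2r^2\kappa\leq1$, the function $Q$ is comparable to $\kappa|\nabla P|^2$. The chain rule gives \eqref{eq:identity} with
$$
\cE\,dV=\frac8\kappa\,\chi Q\,dV-\phi''(v)\,i\partial v\wedge\dbar v\wedge\Xi'.
$$
The bounds follow from $\phi''\leq0$ and \eqref{eq:Pv}.
\end{proof}

\subsection{A quadratic Chern--Weil estimate}
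Consider the $2$-form
\begin{equation}
\label{eq:alpha}
\alpha=\chi\,i\tr\big(PF^\circ+P\nabla P\wedge\nabla P\big)=\chi\Big(i\tr F'_H-\frac pr\,i\tr F_H\Big).
\end{equation}
The last bracket is closed, with periods in $\frac{2\pi}r\Z$. Hence
\begin{equation}
\label{eq:alphabounds}
|\alpha-\beta|\leq C\cE,\qquad|d\alpha|\leq C\rho_1^{-3},\qquad\supp d\alpha\subset\{v\geq2\}.
\end{equation}
We will see that $\beta$ is closed up to an error controlled by $\cE+\cN$. This rests on the following Euclidean lemma, in which $\B_t=\B(0,t)\subset\R^{2N}$. Its proof combines the idea of the Federer--Fleming deformation \cite{FF} with Weil's \v Cech--de Rham argument \cite{Weil}.

\begin{lemma}
\label{lem:filling}
Given $K\geq1$ and $0<\theta\leq1/(2K)$, there are $c_1,C>0$ with the following property. Let $\varrho>0$ be a $K$-Lipschitz function on $\B_3$ with
$$
\Vol\big(\{\varrho\leq t\}\cap\B(x,R)\big)\leq Kt^4R^{2N-4}\qquad\text{for all }x,t,R.
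$$
Let $T$ be a smooth closed $3$-form on $\B_3$, and suppose that $\varrho\leq c_1$ and $|T|\leq\varrho^{-3}$ on $Z=\supp T\cap\overline\B_2$. Then $T=d\tau$ on $\B_1$, where
$$
\int_{\B_1}|\tau|\leq C\int_{Z'}\varrho^{-2},\qquad Z'=\bigcup_{z\in Z}\B(z,\theta\varrho(z)).
$$
\end{lemma}

\begin{proof}
We may assume $Z\neq\emptyset$. Let $A\geq1$ be a large constant and $c_1=1/(200A)$. Until $A$ is fixed, the constants $c$ and $C$ are independent of it. The function
$$
\ell(x)=\max\Big\{\min_Z\varrho,\ \max_{z\in Z}\Big(2A\varrho(z)-\frac{|x-z|}{100}\Big)\Big\}
$$
is positive, at most $\frac1{100}$, and $\frac1{100}$-Lipschitz. Whitney's construction gives finitely many balls $U_i=\B(x_i,\ell_i)$, with $x_i\in\overline\B_1$ and $\ell_i=\ell(x_i)$, such that each $5U_i$ meets at most $C$ of the $5U_j$. It also gives $\psi_i\in C_c^\infty(U_i,[0,1])$ with $\sum\psi_i=1$ on $\B_1$ and $|d\psi_i|\leq C/\ell_i$. If $U_i$ meets $U_j$, then $\ell_j\leq2\ell_i$ and $U_j\subset5U_i$. The definition of $\ell$ shows that
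\begin{equation}
\label{eq:separation}
\varrho\leq\ell_i/A\quad\text{on }Z\cap5U_i.
\end{equation}

\textbf{Step 1: simplices avoiding $Z$.} Choose points $y_i\in U_i$ independently and uniformly at random. Let $I=(i_0,\dots,i_q)$ be a tuple of distinct indices with $q\leq3$ and $U_I=\bigcap_jU_{i_j}\neq\emptyset$. A fixed convex combination of at most four independent uniform points of these balls lies in $5U_{i_0}$. Its density is at most $C\ell_{i_0}^{-2N}$, since one coefficient is at least $\frac14$.

Suppose $q=3$. If the simplex spanned by the $y_{i_j}$ meets $Z$, then by \eqref{eq:separation} the set
$$
\Big\{t\in\Delta^3:\ \varrho\Big(\sum_jt_jy_{i_j}\Big)\leq C\ell_{i_0}/A\Big\}
$$
has measure at least $cA^{-3}$. By the volume bound, its expected measure is at most $CA^{-4}$. So the simplex meets $Z$ with probability at most $C/A$.

Suppose $q\leq2$, and put
$$
J_I=\int_{U_I}\int_{\Delta^{q+1}}|T|\Big(t_*x+\sum_jt_jy_{i_j}\Big)\,dt\,dx.
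$$
Its expectation is at most $C\int_{5U_{i_0}}|T|$. So $J_I>A\int_{5U_{i_0}}|T|$ with probability at most $C/A$.

Each of these bad events shares a variable $y_i$ with at most $C$ others. Recall the Lov\'asz local lemma \cite[Chapter 5]{AS}: if finitely many events have probability at most $\mathsf p$, each is independent of the collection of all but $\mathsf d$ of the others, and $e\,\mathsf p(\mathsf d+1)\leq1$, then with positive probability none occurs. We fix $A$ so large that this applies, and choose the $y_i$ so that no bad event occurs.

\textbf{Step 2: the primitive.} For $q\leq2$, pull $T$ back by $(t,x)\mapsto t_*x+\sum t_jy_{i_j}$ and integrate over $\Delta^{q+1}$. This gives a $(2-q)$-form $\tau_I$ on $U_I$, alternating in $I$, with $\int_{U_I}|\tau_I|\leq C\ell_{i_0}^{q+1}J_I$. After a choice of signs depending only on $q$, Stokes' theorem gives
$$
d\tau_i=T,\qquad d\tau_{ij}=\tau_j-\tau_i,\qquad d\tau_{ijl}=\tau_{jl}-\tau_{il}+\tau_{ij}.
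$$
On a fourfold intersection, the \v Cech coboundary of $(\tau_{ijl})$ is, up to sign, the integral of $T$ over the corresponding $3$-simplex. This vanishes by Step 1. Set
$$
\tau=\sum\psi_i\tau_i+\sum\psi_i\,d\psi_j\wedge\tau_{ij}-\sum\psi_i\,\tau_{ijl}\,d\psi_j\wedge d\psi_l.
$$
Using $\sum\psi_i=1$ and $\sum d\psi_i=0$, we find
$$
d\tau=T-\sum\tau_{ijl}\,d\psi_i\wedge d\psi_j\wedge d\psi_l.
$$
The last sum is zero because $(\tau_{ijl})$ is a cocycle. Moreover
$$
\int_{\B_1}|\tau|\leq C\sum_i\ell_i\int_{5U_i}|T|\leq C\int_Z\ell\,\varrho^{-3}.
$$

\textbf{Step 3: the bound.} For $x\in Z$ there is $z\in Z$ with $\ell(x)\leq2A\varrho(z)$ and $|x-z|\leq200A\varrho(z)$. On $\B(z,\theta\varrho(z))$, the function $\varrho$ is within a factor $2$ of $\varrho(z)$. Hence
$$
\ell(x)\leq C\int_{Z'}\varrho(y)^{1-2N}\,1_{\{|x-y|\leq500A\varrho(y)\}}\,dy.
$$
Multiply by $\varrho(x)^{-3}$ and integrate in $x$ first. Since $\int_{\B(y,R)}\varrho^{-3}\leq CR^{2N-3}$, the result follows.
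\end{proof}

\begin{proposition}
\label{prop:quadratic}
If $t\leq R_0$ and $\eta$ is a smooth $(2N-3)$-form with compact support in $\B(x,t)$, then
$$
\Big|\int\beta\wedge d\eta\Big|\leq C\sup|d\eta|\int_{\B(x,3t)}(\cE+\cN).
$$
\end{proposition}

\begin{proof}
Let $Z=\supp d\alpha\cap\overline\B(x,2t)$. Suppose first that $\rho\leq c_1t$ on $Z$. Apply Lemma \ref{lem:filling} in normal coordinates rescaled by $t^{-1}$, with $\varrho=\rho/t$ and $T=c\,d\alpha$. By \eqref{eq:thick}, we can arrange that $Z'\subset\{v\geq1\}$. Thus $d\alpha=d\tau$ on $\B(x,t)$, with $\int|\tau|\leq C\int_{\B(x,3t)}\cN$. Since $\int\alpha\wedge d\eta=\int\tau\wedge d\eta$, the claim follows from \eqref{eq:alphabounds}.

Otherwise, there is $z\in Z$ with $\rho(z)>c_1t$. Then \eqref{eq:thick} gives $\int_{\B(x,3t)}\cN\geq ct^{2N}\rho(z)^{-2}$. On the other hand,
$$
\int_{\B(x,t)}|\beta|\leq C\int_{\B(x,t)}\rho^{-2}\leq Ct^{2N}\rho(z)^{-2}.
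$$
The last step uses the Lipschitz bound if $\rho(z)/t$ is large, and \eqref{eq:integrability} if it is not.
\end{proof}

\subsection{Estimates at small scales}
Bounding $|\beta|$ by $C\rho^{-2}$ in \eqref{eq:identity} would lose a multiple of $\ep$ at every dyadic scale, and the number of relevant scales is unbounded. Proposition \ref{prop:quadratic} removes this loss.

\begin{lemma}
\label{lem:potential}
For $x\in M$ and $R\leq cR_0$,
\begin{align}
\label{eq:upper}
w(x)&\leq C\big(\av_{\B(x,R)}w+I_R(\cE+\ep\cN)(x)+R+\ep\big),\\
\label{eq:lower}
\av_{\B(x_0,R)}w+I_R\cE(x_0)&\leq C\big(R+\ep+\ep\,I_R(\cE+\cN)(x_0)\big).
\end{align}
\end{lemma}

\begin{proof}
Take holomorphic coordinates $z$ centred at $x$. Let $\Xi_x,\Xi'_x,\Theta_x$ be the forms with coefficients frozen at $x$. After a bounded linear change, $\Xi'_x$ is the Euclidean form. Let $O$ be a Euclidean ball centred at $0$ with radius comparable to $R$, and let $G=c_N|z|^{2-2N}$ be the fundamental solution. The mean value formula reads
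$$
w(x)=\av_Ow-\int_OG_O\,i\partial\dbar w\wedge\Xi'_x,
$$
where $0\leq G_O\leq G\leq G_O+CR^{2-2N}$ on $O$, and $G_O\geq cG$ on $\frac12O$. By \eqref{eq:Pv}, freezing the coefficients in \eqref{eq:identity} causes an error $O(|z|\rho_1^{-2})$. By \eqref{eq:integrability}, its integral against $G$ is $O(R)$. Let $\zeta$ be a cut-off function supported in $O$ and equal to $1$ on $\frac12O$. Since $\int_O|\beta|\leq CR^{2N-2}$ and $\delta/\kappa=r^2\ep$, we obtain
\begin{equation}
\label{eq:representation}
w(x)=\av_Ow+\int_OG_O\,\cE\,dV+\frac8\kappa\int G\,\zeta\beta\wedge\Theta_x+O(R+\ep).
\end{equation}

For a real covector $\xi\neq0$, the map $\gamma\mapsto(\xi\wedge\gamma,\gamma\wedge\Xi_x)$ is injective on $(1,1)$-covectors. Indeed, $\xi\wedge\gamma=0$ forces $\gamma$ to be a multiple of $\xi^{1,0}\wedge\xi^{0,1}$, whose product with $\Xi_x$ is non-zero. Choose a smooth left inverse whose two components are homogeneous in $\xi$ of degrees $-1$ and $0$, and multiply it by the Fourier transform of $G$. The resulting symbols have degrees $-3$ and $-2$, both greater than $-2N$. Therefore every compactly supported smooth $(1,1)$-form $\gamma$ satisfies
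$$
\int G\,\gamma\wedge\Theta_x=\int d\gamma\wedge\cK+\int\cK'\,\gamma\wedge\Xi_x.
$$
Here $\cK$ is a $(2N-3)$-form and $\cK'$ is a function. They are smooth away from $0$, with coefficients homogeneous of degrees $3-2N$ and $2-2N$, and with $C^1$ norms at most $C\delta$ on the unit sphere.

Apply this to $\gamma=\zeta\beta$. As $\beta\wedge\Xi=0$, we have $|\beta\wedge\Xi_x|\leq C|z|\rho^{-2}$, so the second term is $O(\delta R)$. The term containing $d\zeta$ is $O(\delta)$. For the remaining one, use a dyadic partition of unity to write $\zeta\cK=\sum_t\eta_t$, with $\eta_t$ supported in $\B(x,t)$ and $|d\eta_t|\leq C\delta t^{2-2N}$. Proposition \ref{prop:quadratic} gives
$$
\Big|\int d\beta\wedge\zeta\cK\Big|\leq C\delta\sum_tt^{2-2N}\int_{\B(x,3t)}(\cE+\cN)\leq C\delta\,I_{CR}(\cE+\cN)(x).
$$
Since $\cE+\cN\leq C\rho_1^{-2}$, replacing $I_{CR}$ by $I_R$ changes the last potential by $O(1)$. So the third term on the right of \eqref{eq:representation} is bounded by $C\ep(1+I_R(\cE+\cN)(x))$. Taking $O\subset\B(x,R)$ gives \eqref{eq:upper}. Taking $x=x_0$, where $w$ vanishes, and $\frac12O\supset\B(x_0,R)$ gives \eqref{eq:lower}.
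\end{proof}

By \eqref{eq:upper}, there are constants $c_0,R_1,\ep_1>0$ such that, for $R\leq R_1$ and $\ep\leq\ep_1$,
\begin{equation}
\label{eq:alternative}
v(y)\geq1\ \text{ and }\ \av_{\B(y,R)}w\leq c_0\quad\Longrightarrow\quad I_R(\cE+\ep\cN)(y)\geq c_0.
\end{equation}

\begin{proposition}
\label{prop:small}
Consider a sequence of data as above, with uniform bounds, for which $\ep\to0$. Then $\int_{\B(x_0,R)}w\to0$ for every fixed $R>0$, however large.
\end{proposition}

\begin{proof}
Put $a(t)=\av_{\B(x_0,t)}w$. For small $t$ this is continuous, and it tends to $0$ with $t$. Choose $c_2$ so that $a(2t)\leq c_2$ implies $\av_{\B(y,t)}w\leq c_0$ for all $y\in\B(x_0,t)$.

Let $R\leq R_1$ be such that $a\leq c_2$ on $(0,R]$. By \eqref{eq:alternative} and Lemma \ref{lem:weak},
$$
\int_{\B(x_0,t)}\cN\leq C\int_{\B(x_0,2t)}(\cE+\ep\cN)\qquad(t\leq R/2).
$$
Multiply by $t^{2-2N}$ and sum over $t=R/2,R/4,\dots$. This gives $I_R\cN\leq C+CI_R(\cE+\ep\cN)$ at $x_0$. All terms are finite, so $I_R\cN(x_0)\leq C(1+I_R\cE(x_0))$ for small $\ep$. Now \eqref{eq:lower} yields $a(R)\leq C(R+\ep)$. When $R$ and $\ep$ are below a uniform constant, this is less than $c_2$. By continuity, $a(R)\leq C(R+\ep)$ for all such $R$ and $\ep$.

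By \eqref{eq:identity}, $i\partial\dbar w\wedge\Xi'\leq C\ep\rho^{-2}dV$, and the right side tends to zero in $L^1$ on each chart. In a chart centred at $x_0$, pass to a subsequence along which $\Xi'$ converges smoothly and $w$ converges weakly. The limit of $w$ is a non-negative supersolution of a smooth elliptic equation, whose averages over $\B(x_0,R)$ are $O(R)$. It vanishes by the strong minimum principle. The same principle then applies in each overlapping chart, and a bounded number of charts covers a ball of given radius.
\end{proof}

\section{Producing HYM connections on pullback bundles}
\label{sec:pullback}
Let $E\in\cB(r,D)$ be $\Om_k$-stable, with Hermite--Einstein metric $H_k$. Holomorphic endomorphisms of $\pi^*E$ are constant on the fibres, so $\pi^*E$ is simple. We are thus in the situation \eqref{eq:example}. By Lemma \ref{lem:Theta}, we may take $\delta$ to be a fixed multiple of $k^{-1}$.

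\subsection{The a priori estimate}

\begin{proposition}
\label{prop:apriori}
There is a constant $A$, independent of $E$, $k$ and $t$, such that every solution of \eqref{eq:problem} in the situation \eqref{eq:example} with $S\leq S_0$ satisfies $S\leq A\delta$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of solutions satisfying \eqref{eq:epsilon} with $\ep\to0$. Since $S\leq S_0$, we have $k\to\infty$.

\textbf{Step 1: scales larger than the fibres.} Give $B$ the metric $k\om_B$, and let $V_k$ be its volume. For $b\in B$ put $d_b=1+\dist(b,\cdot)$, so that $d_b\leq C\sqrt k$. Let $\psi_b\geq0$ be a function of integral one with bounded derivatives, supported in $\B(b,2)$, and with $\psi_b\geq c$ on $\B(b,1)$. Integrating it against a non-negative Green function gives $\Gamma_b$ with
$$
-\Lambda_{k\om_B}i\partial\dbar\Gamma_b=\psi_b-V_k^{-1},\qquad0\leq\Gamma_b\leq Cd_b^{2-2n},\qquad|\nabla^2\Gamma_b|\leq Cd_b^{-2n}.
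$$
These bounds come by scaling from the usual ones for the Green function of $\om_B$. Pull all these functions back to $X$. Then
$$
-i\partial\dbar\Gamma_b\wedge\Xi'=\big(\psi_b-V_k^{-1}+O(k^{-1}d_b^{-2n})\big)dV,
$$
and the error has integral $O(k^{-1}\log k)$. As $\Xi'$ is closed, testing \eqref{eq:identity} against $\Gamma_b$ gives
$$
\int_X(\psi_b-V_k^{-1})\,w=\int_X\Gamma_b\,\cE+\frac8\kappa\int_X\Gamma_b\,\beta\wedge\Theta+o(1).
$$

On each fibre, $u$ takes values in a fixed vector space, and $\nabla$ is the ordinary derivative. Let $\bar u$ be its fibrewise mean. The form $\Gamma_b\tr(\bar u\,iF^\circ)$ is pulled back from $B$, and $\pi_*\Theta=0$. The Poincar\'e inequality on the fibres therefore gives
$$
\frac8\kappa\Big|\int_X\Gamma_b\,\beta\wedge\Theta\Big|\leq C\ep\int_X\Gamma_b\,|u-\bar u|\,|F^\circ|\leq C\ep\int_X\Gamma_b\,(\cE+|F^\circ|^2).
$$
By the scale-invariant bound \eqref{eq:morrey}, $\int_X\Gamma_b|F^\circ|^2\leq C\sum_{j\geq0}2^{j(2-2n)}2^{j(2n-4)}\leq C$. Hence, uniformly in $b$,
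\begin{equation}
\label{eq:large}
-o(1)\leq\int_X\psi_bw-V_k^{-1}\int_Xw\leq2\int_X\Gamma_b\,\cE+o(1).
\end{equation}
For $b=\pi(x_0)$, the support of $\psi_b$ in $X$ lies within bounded distance of $x_0$. So $\int_X\psi_bw\to0$ by Proposition \ref{prop:small}, and the first inequality in \eqref{eq:large} gives $V_k^{-1}\int_Xw\to0$. The second inequality now shows that, uniformly in $y\in X$,
\begin{equation}
\label{eq:average}
\av_{\B(y,R_1)}w\leq C\int_X\Gamma_{\pi(y)}\,\cE+o(1).
\end{equation}

\textbf{Step 2: the set where the gap may close.} By \eqref{eq:alternative} and \eqref{eq:average}, each $y$ with $v(y)\geq1$ satisfies
$$
I_{R_1}(\cE+\ep\cN)(y)\geq c_0\qquad\text{or}\qquad\int_X\Gamma_{\pi(y)}\,\cE\geq c.
$$
We bound the integral of $\rho^{-2}$ over the first set by Lemma \ref{lem:weak} on $X$. For the second we apply the case $R=\infty$ on $B$, which is invariant under scaling, to the fibre integral of $\cE$. This gives $\int\cN\leq C\int(\cE+\ep\cN)$, and so
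\begin{equation}
\label{eq:NE}
\int_X\cN\leq C\int_X\cE.
\end{equation}

\textbf{Step 3: the projection is parallel.} The form $\beta$ is a section of $\pi^*\Lambda^2T^*B$. Integrating \eqref{eq:identity} and using Lemma \ref{lem:Theta}, we get
$$
\int_X\cE=-\frac{8t}\kappa\int_X\beta\wedge d\eta_k.
$$
Decompose $\eta_k$ by a partition of unity at scale $R_0$, and apply Proposition \ref{prop:quadratic} to each piece. With \eqref{eq:NE}, this gives
$$
\int_X\cE\leq C\ep\int_X(\cE+\cN)\leq C\ep\int_X\cE.
$$
For small $\ep$ it follows that $\int\cE=\int\cN=0$. Thus $v\leq1$ everywhere, and $P$ is a globally defined parallel projection of rank $0<p<r$. This contradicts the simplicity of $\pi^*E$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:Omegak}, the $\om_k$-slope of $\pi^*\cF$ is $k^{n-1}V$ times the $\Om_k$-slope of $\cF$. Suppose that $\pi^*E$ has an Hermite--Einstein metric. The projections onto its stable summands descend to $B$, so $E=\bigoplus E_i$ with the $\pi^*E_i$ stable of equal slope. As $\pi$ is flat, subsheaves pull back to subsheaves. Hence each $E_i$ is stable and $E$ is polystable.

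Conversely, let $H_k$ be Hermite--Einstein. Its curvature is bounded in $L^2$, so its stable summands have bounded Chern classes. Their curvature scales are at least $\rho_{H_k}$, and their pullbacks have equal slopes. We may therefore assume that $E$ is stable. Choose $k_0$ so that $A\delta<S_0$ for $k\geq k_0$. Proposition \ref{prop:apriori} and Lemma \ref{lem:continuity} give a solution $(\pi^*H_k)e^s$ of \eqref{eq:problem} for $\om_k$, with $\sup|s|\leq Ck^{-1}$. By Lemma \ref{lem:derivatives}, $s$ satisfies \eqref{eq:mainscaled}.

To prove \eqref{eq:mainfixed} for $s$, let $\rho_{H_k}(b)\geq t$, and allow constants to depend on $t$. Use a radial gauge for $\End E$ on $W=\B(b,ct)$. Over $W$, the section $k\Lambda_{\om_k}\pi^*F^\circ_{H_k}$ is $O(k^{-1})$ in every $C^j(g_X)$. So \eqref{eq:q} takes the form
$$
\Delta_kq=\Phi_k(x,q,\cD_kq)+f_k,\qquad\|f_k\|_{C^j(g_X)}\leq C_jk^{-1}.
$$
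Here $\Phi_k(x,0,0)=0$, and all derivatives of $\Phi_k$ are bounded independently of $k$ as long as $|q|\leq\frac12$ and $|\cD_kq|\leq C$. These two conditions hold by the estimates already proved.

Multiply the equation by $\zeta^2q$, for a cut-off function $\zeta$ pulled back from $W$. Since $|q|\leq Ck^{-1}$, integration by parts gives $\|\zeta\cD_kq\|_{L^2}\leq Ck^{-1}$. Moser's composition inequality bounds $\Phi_k(x,q,\cD_kq)$ in $L^2_j$ by $C_j\|(q,\cD_kq)\|_{L^2_j}$. Applying Lemma \ref{lem:linear} inductively on shrinking balls, we get $\|q\|_{L^2_j}\leq C_jk^{-1}$ for all $j$. The Sobolev embedding gives \eqref{eq:mainfixed}.

It remains to correct the determinant. As $\tr F_{H_k}$ is bounded in $C^\infty$, the function $k\Lambda_{\om_k}\pi^*(i\tr F_{H_k})$ is a constant plus $O(k^{-1})$ in every $C^j(g_X)$. The required conformal factor $e^\varphi$ therefore satisfies $\Delta_k\varphi=O(k^{-1})$ in these norms. Normalise $\varphi$ to have mean zero. Integration by parts and the Poincar\'e inequality for $g_X$ give $\|\cD_k\varphi\|_{L^2}\leq Ck^{-1}$. Lemma \ref{lem:linear} then gives $\|\varphi\|_{C^j(g_X)}\leq C_jk^{-1}$, and $s_k=s+\varphi\Id$ has all the stated properties.
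\end{proof}

\section{Varying the metric on the base}
\label{sec:base}
We now apply Section \ref{sec:compare} with $M=B$, $\Xi=\Om$, $\Xi'=\Om+\Theta\in\cU$ and $\rho=\rho_H$. The new feature is that $\Theta$ need not be exact, so the periods of $\alpha$ contribute.

\begin{lemma}
\label{lem:class}
There is a finite set $\cW\subset H^2(B,\Z)$, depending only on $\om_B,\cU,r$ and $D$, with the following property. For each solution satisfying \eqref{eq:epsilon} there is $\xi\in\cW$ such that, for all closed $(2n-2)$-forms $\Psi$,
$$
\Big|\int_B\beta\wedge\Psi-\frac{2\pi}r\,\xi\cdot[\Psi]\Big|\leq C\|\Psi\|_{C^1}\int_B(\cE+\cN).
$$
\end{lemma}

\begin{proof}
Fix smooth maps $f_a:\Sigma_a\to B$ from closed oriented surfaces, representing a basis of $H_2(B,\Z)$ modulo torsion. Fix a smooth family of diffeomorphisms $\Phi_y$ of $B$, with $y$ in a closed Euclidean ball, such that $\Phi_0=\mathrm{id}$ and $y\mapsto\Phi_y(b)$ is a submersion for every $b$.

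If $\Phi_yf_a$ meets $\{\rho\leq2t\}$, it maps a disc of radius $ct$ into $\{\rho\leq3t\}$, a set of volume at most $Ct^4$. So the set of such $y$ has measure at most $Ct^2$. Fix a small constant $t$. Then there is a ball of parameters $y$, of radius $ct$, for which all the surfaces $\Phi_yf_a$ avoid $\{\rho\leq t\}$. Averaging their currents of integration with a smooth weight gives closed forms $\Psi_a$, Poincar\'e dual to the $f_a$, with $\|\Psi_a\|_{C^1}\leq C$.

If $v\geq2$ at some point where $\rho>t$, then $\int\cN\geq c$ by \eqref{eq:thick}. As $\int|\beta|\leq C$, we can take $\xi=0$. Otherwise $\chi=1$ on all these surfaces, and \eqref{eq:alpha} shows that the numbers $\frac r{2\pi}\int\alpha\wedge\Psi_a$ are integers. They are bounded because $\int|\alpha|\leq C$, so they are the periods of a class $\xi$ from a fixed finite set.

By Hodge theory, $\Psi=\sum c_a\Psi_a+d\eta$ with $|c_a|+\|\eta\|_{C^1}\leq C\|\Psi\|_{C^1}$. Apply \eqref{eq:alphabounds} to the terms $\Psi_a$, and Proposition \ref{prop:quadratic} with a partition of unity to $d\eta$.
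\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
Suppose first that
\begin{equation}
\label{eq:step}
\|\Theta\|_{C^1}\leq\delta,\qquad|\xi\cdot[\Theta]|\leq\delta\,|\xi\cdot[\Om]|\quad\text{for all }\xi\in\cW.
\end{equation}
We claim that every solution of \eqref{eq:problem} with $S\leq S_0$ has $S\leq A\delta$, for a uniform constant $A$. If not, take a sequence with $\ep\to0$. Proposition \ref{prop:small} gives $\int_Bw\to0$. Then \eqref{eq:alternative} and Lemma \ref{lem:weak} give $\int\cN\leq C\int\cE$. Since $\beta\wedge\Om=0$, Lemma \ref{lem:class} with $\Psi=\Om$ shows that $|\xi\cdot[\Om]|\leq C\int\cE$. Using the lemma again with $\Psi=\Theta$, and then \eqref{eq:step}, we find
$$
\int_B\cE=-\frac8\kappa\int_B\beta\wedge\Theta\leq C\ep\int_B\cE.
$$
As in Proposition \ref{prop:apriori}, this contradicts simplicity. The claim also applies to $t\Theta$ for $0\leq t\leq1$. So if $A\delta<S_0$, Lemma \ref{lem:continuity} provides a solution with $S\leq A\delta$.

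In general, subdivide the segment from $\Om$ to $\Om'$. Along it, the pairing with each $\xi\in\cW$ is affine and has constant sign. For a fine enough subdivision, the pieces therefore satisfy \eqref{eq:step} with constants $\delta_i<S_0/A$, whose sum is at most twice the bracket in the theorem. Lemma \ref{lem:scale} applies at every stage with the same constants. Adding the estimates gives a solution of the trace-free equation for $\Om'$ with the required bound.

Its determinant is still $\det H$. So the logarithm of the conformal correction solves a Poisson equation whose right side is $O(\|\Om'-\Om\|_{C^0})$, and it obeys the same bound. Finally, a simple bundle with an Hermite--Einstein metric is stable.
\end{proof}

\section{Applications}
\label{sec:applications}

\subsection{A fixed semistable bundle}

\begin{proof}[Proof of Corollary \ref{cor:fixed}]
On a compact set of balanced classes, stability of $E$ is tested by finitely many subsheaves \cite[Proposition 1]{Del}. Each of them has smaller $\Om_k$-slope than $E$ for large $k$, either by continuity or by hypothesis. So $E$ is $\Om_k$-stable for large $k$, and Theorem \ref{thm:main} gives $h_k$.

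(i) Each $\xi\cdot[\Om_k]$ is a polynomial in $k^{-1}$. For $k\geq k_1$ it is either identically zero, or has constant sign and logarithmic derivative $O(k^{-1})$. Theorem \ref{thm:base} shows that, up to normalisation,
\begin{equation}
\label{eq:loglip}
\sup_B|\log(H_k^{-1}H_l)|\leq C\log(l/k)\qquad(l\geq k\geq k_1).
\end{equation}
Together with \eqref{eq:main}, this gives the bounds on $h_k$. If $k\leq l\leq(1+c)k$, then \eqref{eq:loglip} allows us to apply Lemma \ref{lem:derivatives}, so that $\sup|F^\circ_{H_l}|\leq C(1+\sup|F^\circ_{H_k}|)$. Iterating $O(\log k)$ times gives $\rho_{H_k}\geq k^{-C}$. The curvature bound follows from \eqref{eq:mainscaled}.

(ii) We use the following result of Delloque \cite[Section 1]{Del}. Suppose that $E$ is semistable for a balanced form, with locally free graded object, and stable after a small closed perturbation $\Psi$ of that form. Then the HYM connection of $E$ lies, modulo gauge, within $O(\|\Psi\|_{C^{j-1}}+|[\Psi]|^{1/2})$ of that of $\Gr(E)$ in $C^j$. For $\Om_k$ this is $O(k^{-1/2})$. In particular $\rho_{H_k}$ is bounded below, and \eqref{eq:mainfixed} concludes.

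(iii) By the hard Lefschetz and inverse function theorems, there are K\"ahler forms $\tilde\om_k=\om_B+O(k^{-1})$, smooth in $k^{-1}$, with $[\tilde\om_k^{n-1}/(n-1)!]=[\Om_k]$. Let $\tilde H_k$ be the corresponding Hermite--Einstein metrics. Klemyatin's theorem \cite[Theorem 1.1]{Kle} applies to a bundle which is stable along a smooth path of K\"ahler forms converging smoothly to $\om_B$. It states that along a sequence, the HYM connections converge modulo gauge in $C^\infty_{loc}(B\setminus Z)$, and that the limit bundle extends to $\Gr(E)^{**}$.

By Theorem \ref{thm:base} and Lemma \ref{lem:derivatives}, $\log(\tilde H_k^{-1}H_k)\to0$ in $C^\infty_{loc}(B\setminus Z)$ along this sequence. So the connections of $H_k$ have the same limit, and $\rho_{H_k}$ is locally bounded below on $B\setminus Z$. Now apply \eqref{eq:mainfixed}.
\end{proof}

\subsection{Weil--Petersson metrics}
Given a bundle metric and a balanced form $\Xi$, the squared norm of a class in $H^1(\End E)$ is the minimum of $\int i\tr(\gamma^*\wedge\gamma)\wedge\Xi$ over its Dolbeault representatives $\gamma$. The minimiser is characterised by $\partial\gamma\wedge\Xi=0$. The Weil--Petersson norm is obtained by using the Hermite--Einstein metric.

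\begin{proof}[Proof of Corollary \ref{cor:WP}]
We may assume $m\geq1$. Let $\gamma$ be the minimiser for $a$ with respect to $(H_k,\Om_k)$. Then $\pi^*(\partial\gamma)\wedge\Xi_k=0$, so $\pi^*\gamma$ is the minimiser for $\pi^*a$ with respect to $(\pi^*H_k,\Xi_k)$. As $\pi_*\Xi_k=k^{n-1}V\Om_k$, its squared norm is $k^{n-1}V\|a\|^2_{\Om_k}$. By \eqref{eq:main} and Lemma \ref{lem:Theta}, passing to $h_k$ and $\om_k$ changes the pointwise norm of every representative by a factor between $e^{-C/k}$ and $e^{C/k}$.
\end{proof}

\subsection{Optimality of the rate}

\begin{proof}[Proof of Proposition \ref{prop:sharp}]
Let $\om_1,\om_2$ be the Fubini--Study forms of unit area on the factors of $B=\PP^1\times\PP^1$. Put $\om_B=\om_1+\om_2$, and give $L=\cO(1,-1)$ a metric with Chern form $\vartheta=\om_1-\om_2$. Let $X$ be the projective completion of $L^{-1}$, and let $\om_X$ be the smooth extension of $\frac i{2\pi}\partial\dbar\log(1+|y|^2)$, for $y\in L^{-1}$. Then
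$$
\om_\cH=\frac{|y|^2}{1+|y|^2}\,\vartheta,\qquad\Om_k=\om_B+\frac1{2k}\,\vartheta.
$$
Fix $o\in B$. Since $K_B\otimes L^{-2}=\cO(-4,0)$ has no sections, the Cayley--Bacharach condition is empty, and Serre's construction \cite[Theorem 5.1.1]{HL} gives a locally free extension
$$
0\longrightarrow L\overset{\sigma}{\longrightarrow}E\longrightarrow\mathcal I_o\otimes L^{-1}\longrightarrow0.
$$
The bundle $E$ is $\om_B$-semistable with $c_1(E)=0$. A line bundle of degree zero has no non-zero map to $\mathcal I_o\otimes L^{-1}$, so $L$ is the only saturated rank one subsheaf of degree zero. Its $\Om_k$-degree is $-k^{-1}$, so $E$ is $\Om_k$-stable for large $k$. Note that $E$ satisfies $(H1)$ and $(H2)$, but not $(H3)$.

Write $F=F_{H_k}$, which is trace-free, and define $t_k$ by $t_k^{-2}=\max(1,\sup|F|)$. We first show that $t_k^2\leq Ck^{-1}$. Let $\Pi$ be the orthogonal projection onto $L$ over $B\setminus\{o\}$. The Chern--Weil formula gives $\int_B|\nabla\Pi|^2\leq Ck^{-1}$. For a suitable constant $C_0$, the current
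$$
T=i\partial\dbar\log|\sigma|^2+C_0t_k^{-2}\om_B
$$
is closed and positive, with trace at most $C(|\nabla\Pi|^2+t_k^{-2})$. Since $\sigma(o)=0$, its Lelong number at $o$ is bounded below. Hence, for small $\theta$,
$$
c\,\theta^2t_k^2\leq\int_{\B(o,\theta t_k)}T\wedge\om_B\leq Ck^{-1}+C\theta^4t_k^2.
$$
Fixing $\theta$ small proves the claim.

The trace-free part of $s_k$ does not depend on normalisations. Suppose that it is $o(k^{-1})$ along a sequence. As $\rho_{H_k}\geq t_k$ and $\sqrt k\,t_k\leq C$, interpolation with \eqref{eq:mainscaled} shows that its derivatives of orders $j=1,2$ are $o(k^{-1}(\sqrt k\,t_k)^{-j})$. Then \eqref{eq:change} gives $|\Lambda_{\om_k}\pi^*F|=o(k^{-2}t_k^{-2})$. On the zero section, $\Lambda_{\om_k}\pi^*F=k^{-1}\Lambda_{\om_B}F$, while $F\wedge\om_B=-\frac1{2k}F\wedge\vartheta$. It follows that
$$
t_k^2\sup_B|F\wedge\vartheta|\longrightarrow0.
$$

Rescale $B$ by $t_k^{-1}$ about a maximum point of $|F|$. A subsequence of the connections converges to a non-flat integrable unitary connection on $\C^2$, with bounded curvature and finite energy. In the limit, the products of $F$ with both $\om_1+\om_2$ and $\om_1-\om_2$ vanish, so $F_{1\bar1}=F_{2\bar2}=0$. The Bianchi identity gives $\nabla_{\bar1}F_{1\bar2}=\nabla_{\bar2}F_{1\bar1}=0$. On each line $\{z_2=\mathrm{const}\}$, the connection is thus flat, and $F_{1\bar2}$ is bounded and holomorphic. By Liouville's theorem $|F_{1\bar2}|$ is constant on these lines, and finite energy forces it to vanish. So the limit is flat, a contradiction.
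\end{proof}

\end{document}
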